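\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Measures of Maximum Diversity]{On the Measures of Maximum Diversity on Euclidean Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}

\begin{abstract}
Every nonempty compact subset of $\R^n$ carries a unique probability measure of maximum diversity. Leinster and Roff asked what this measure is for a ball, and conjectured that it lives on finitely many concentric spheres. Dajani has recently treated dimensions two and three. In this paper we find the possible forms of the support in every dimension $n\geq 4$. The conjecture holds below a critical radius, at which the number of spheres becomes infinite. For all large radii the support consists of a solid ball and infinitely many spheres accumulating on its boundary. In odd dimensions the accumulation is geometric, and in dimension five we compute its limiting ratio. We also show that, for any compact set in odd dimensions, the measure is exactly a multiple of Lebesgue measure beyond a fixed distance from the boundary. The proofs use the reduction to a differential equation with which Barcel\'o and Carbery computed magnitudes of balls, together with a one-sided version of it which is valid in even dimensions.
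\end{abstract}

\maketitle

\section{Introduction}\label{intro}

On a finite set, the probability measure of greatest entropy is the uniform one. On a metric space it is natural to measure entropy in a way which treats nearby points as similar. Leinster and Roff \cite{LR} studied a one-parameter family of such entropies, and proved that on a compact metric space a single measure maximises all of them. The exponential of the maximal entropy is called the {\em maximum diversity}. The maximising measure has been identified in very few cases, chiefly because its support is not known in advance.

We begin with some background, and then state our results. Throughout, $n\geq2$, and $B_r$ and $S_r$ are the closed ball and the sphere of radius $r$ about the origin of $\R^n$.

\subsection{Maximum diversity, magnitude and capacity.}
For a nonempty compact set $X\subseteq\R^n$ the maximum diversity is
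\begin{equation}\label{def}
|X|_+=\sup_\mu\left(\int_X\int_X e^{-|x-y|}\dd\mu(x)\dd\mu(y)\right)^{-1},
\end{equation}
where $\mu$ runs over the probability measures on $X$. The kernel is continuous and has a positive Fourier transform, so the supremum is attained by exactly one measure, which we call $\mu_X$. If we admit signed measures of total mass one in \eqref{def}, we obtain Leinster's magnitude; see \cite{Lein} and \cite{M13}. Meckes \cite{M15} showed that $|X|_+$ is a constant multiple of the Bessel capacity of order $(n+1)/2$.

When $n$ is odd, $e^{-|x|}$ is a multiple of the fundamental solution of the differential operator $(I-\Delta)^{(n+1)/2}$. Barcel\'o and Carbery \cite{BC} exploited this, by way of integration by parts and a radial ordinary differential equation, to calculate the magnitudes of odd-dimensional balls. In a closing remark they observed that maximum diversity resembles an obstacle problem of higher order. We shall apply their method to the measure $\mu_X$.

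\subsection{The maximising measure of a ball.}
By uniqueness, $\mu_{B_R}$ is invariant under rotations. Among the open questions at the end of \cite{LR} is that of finding it, and the following is proposed there.

\begin{conjecture}[Leinster--Roff]\label{conj}
The support of $\mu_{B_R}$ is a finite union of concentric spheres, whose number depends on $R$.
\end{conjecture}

\subsubsection{Earlier results.}
If $X$ has positive volume, then the measures $\mu_{tX}$, rescaled to $X$, converge weakly to normalised Lebesgue measure as $t\to\infty$, \cite{LR}. This is compatible with the conjecture, since the spheres could become more and more closely spaced. The problem of the support for balls is recorded as open in \cite{Bou}.

The closest work to ours is the recent paper of Dajani \cite{Daj} on discs and three-dimensional balls. It exhibits a transition from a measure on the boundary to one which also has a volume component, the two parts being separated by an annulus without mass. Thus the conjecture is already known to fail in low dimensions. We know of no earlier description of the support when $n\geq4$, and it turns out to be quite different there.

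\subsection{Main results.}
Our first result concerns arbitrary compact sets. Let $\omega_n$ be the volume of $B_1$, and let $d(x)$ be the distance from $x$ to $\R^n\setminus X$.

\begin{theorem}\label{bulk}
There is a constant $L=L(n)$ such that for every nonempty compact $X\subseteq\R^n$, the restriction of $\mu_X$ to $\{d>L\}$ has a smooth density
$$\frac{1+\varepsilon(x)}{n!\,\omega_n|X|_+},$$
where $\varepsilon\equiv0$ if $n$ is odd, and $|\varepsilon(x)|\leq\frac12e^{-(d(x)-L)/2}$ if $n$ is even.
\end{theorem}

So Conjecture \ref{conj} fails for large balls in every dimension. One might hope to repair it by allowing a solid ball as well as finitely many spheres. From dimension four onwards, this configuration never occurs.

\begin{theorem}\label{types}
Let $n\geq4$ and $R>0$. The support of $\mu_{B_R}$ has one of the following forms:
\begin{enumerate}
\item[(I)] $S_{r_0}\cup\dots\cup S_{r_{p-1}}$, where $R=r_0>\dots>r_{p-1}>0$;
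\item[(II)] $\{0\}\cup\bigcup_{j=0}^\infty S_{r_j}$, where $R=r_0>r_1>\cdots$ and $r_j\to0$;
\item[(III)] $B_\rho\cup\bigcup_{j=0}^\infty S_{r_j}$, where $R=r_0>r_1>\cdots$ and $r_j\to\rho>0$.
\end{enumerate}
\end{theorem}

All three types occur. Let $\sigma$ be the uniform probability measure on $S_1$, let $e_1$ be the first coordinate vector, and put
$$\psi(R)=\int e^{R(1-|\theta-e_1|)}\dd\sigma(\theta).$$
This function is strictly convex, equals $1$ at $0$, and tends to infinity. Also $\psi'(0)<0$, since $|\theta-e_1|+|\theta+e_1|>2$ almost everywhere. Hence $\psi(R)=1$ has exactly one positive root $R_n$.

\begin{theorem}\label{radius}
Let $n\geq4$.
\begin{enumerate}
\item[(i)] The support of $\mu_{B_R}$ is $S_R$ if and only if $R\leq R_n$, and then $|B_R|_+=e^R/\psi(R)$.
\item[(ii)] There is a finite $R_n^*>R_n$ such that the support has type {\rm(I)} for $R<R_n^*$ and type {\rm(II)} for $R=R_n^*$. The number of spheres tends to infinity as $R\uparrow R_n^*$.
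\item[(iii)] For $R>L$ the support has type {\rm(III)}, with $\rho\geq R-L$.
\end{enumerate}
\end{theorem}

For $n=2$ and $3$ the same arguments show that the support is $S_R$ when $R\leq R_n$, and is $B_\rho\cup S_R$ with $0<\rho<R$ otherwise. These are the dimensions considered in \cite{Daj}, and we claim no novelty for this statement.

Finally, we describe how the spheres accumulate.

\begin{theorem}\label{rate}
Let $n\geq5$ be odd, let $m=(n+1)/2$, and suppose that the support of $\mu_{B_R}$ has type {\rm(III)}. Then
$$\liminf_{j\to\infty}\frac{r_{j+1}-\rho}{r_j-\rho}\geq\frac1{n+1}
\quad\mbox{and}\quad
\limsup_{j\to\infty}\frac{r_{j+m}-\rho}{r_j-\rho}<1.$$
When $n=5$ we have, whatever the value of $R$,
$$\lim_{j\to\infty}\frac{r_{j+1}-\rho}{r_j-\rho}=\frac{1+\sqrt6-\sqrt{3+2\sqrt6}}{2}=0.3194\ldots.$$
\end{theorem}

\subsection{Methods and structure of the paper.}
Sections \ref{prelim}--\ref{sec:bulk} deal with general compact sets. The main point is Proposition \ref{local}. In odd dimensions it is a form of the differential equation used in \cite{BC}. In even dimensions there is no such equation, but the positivity of $\mu_X$ lets us raise the order of the operator by one and retain a differential {\em inequality}. This is enough to prove Theorem \ref{bulk}.

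The remaining sections deal with balls. We prove Theorem \ref{types} in Sections \ref{sec:core} and \ref{sec:signs}, Theorem \ref{radius} in Section \ref{sec:radius}, and Theorem \ref{rate} in Section \ref{sec:rate}. Section \ref{sec:final} lists some questions which we leave open.

Several of our other tools have a history. The gain of one derivative in Lemma \ref{reg} goes back to Frehse \cite{Fre} for differential operators, and our proof uses an observation found in \cite{CF} and \cite{BCLR}. Section \ref{sec:bulk} is a version of the energy method for compactness of supports; compare Bidaut-V\'eron \cite{BV} and Bernis \cite{Ber}. Counting changes of sign is classical in the theory of total positivity \cite{Kar}. Infinitely many contacts before a junction are known in optimal control as chattering, or the Fuller phenomenon. The one-dimensional limit problem which we meet when $n=5$, together with its self-similar solution, is an example due to Robbins \cite{Rob}.

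\section{Preliminaries on Bessel potentials}\label{prelim}

We fix the notation
$$A=I-\Delta,\qquad m=\frac{n+1}2,\qquad k=\lfloor n/2\rfloor,\qquad M=k+1,\qquad \alpha=m-k.$$
Thus $M=m$ and $\alpha=1$ for odd $n$, while $M=m+\frac12$ and $\alpha=\frac12$ for even $n$. Constants $C$ depend only on $n$ unless we say otherwise, and $B(x,r)$ is a closed ball.

The symbol of $A$ is $a(\xi)=1+4\pi^2|\xi|^2$, and $\|u\|_{H^\beta}^2=\int a^\beta|\widehat u|^2$. For $\beta>0$ let $G_\beta$ have Fourier transform $a^{-\beta}$. This kernel is positive and radially decreasing, has integral $1$, and is smooth away from the origin. It is $O(e^{-3|x|/4})$ at infinity, as is each of its derivatives. The potential $G_\beta*\nu$ of a positive measure $\nu$ is lower semicontinuous. See \cite{AH} for these standard facts. With $c_n=n!\,\omega_n$ we have, as in \cite{BC},
\begin{equation}\label{kernels}
G_m(x)=\frac{e^{-|x|}}{c_n},\qquad G_{m-1}(x)=AG_m(x)=\frac{(n-1)e^{-|x|}}{c_n|x|}.
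\end{equation}

For $t>0$, the positive function $Y_t(x)=(1+t)^{n/2-1}G_1(\sqrt{1+t}\,x)$ has Fourier transform $(a+t)^{-1}$, and $AY_t=-tY_t$ away from the origin. The identity
\begin{equation}\label{root}
a^{-1/2}=\frac1\pi\int_0^\infty\frac{t^{-1/2}}{a+t}\dd t
\end{equation}
expresses $G_{1/2}$ as a positive mixture of the $Y_t$. Since also $AG_1=0$ away from the origin, we have in every dimension
\begin{equation}\label{sign}
A^MG_m=AG_\alpha\leq0\quad\mbox{on }\R^n\setminus\{0\}.
\end{equation}

Given $X$, let $\Omega$ be its interior, and put
$$\lambda=c_n|X|_+\,\mu_X,\qquad f=G_m*\lambda,\qquad w=f-1.$$
The following characterisation is standard; see for example \cite{LR}.

\begin{lemma}\label{EL}
The measure $\lambda$ is the only finite positive measure on $X$ whose potential satisfies $f\geq1$ on $X$ and $f=1$ on $\supp\lambda$. Moreover $\lambda(B(x,1))\leq C$ and $|w(x)|\leq C$ for all $x\in\R^n$.
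\end{lemma}

\begin{proof}
By normalisation, $\int f\dd\mu_X=1$. Comparing $\mu_X$ with $(1-t)\mu_X+t\delta_x$ in \eqref{def} gives $f(x)\geq1$ for $x\in X$, and so $f=1$ on the support. If $\tilde\lambda$ has the same properties, then $\int(f-\tilde f)\dd(\lambda-\tilde\lambda)\leq0$, and taking Fourier transforms gives $\tilde\lambda=\lambda$. If $B(x,1)$ contains a point $z$ of the support, then $1=f(z)\geq c_n^{-1}e^{-2}\lambda(B(x,1))$. The bound on $w$ follows by summing over unit balls.
\end{proof}

By \eqref{sign}, $A^Mf\leq0$ off $\supp\lambda$, whereas $A^M1=1$. Therefore
\begin{equation}\label{open}
\mbox{\em every open set on which $w$ vanishes is contained in $\supp\lambda$.}
\end{equation}

\section{A local inequality for the potential}\label{sec:local}

We first show that $f$, which belongs to $H^m(\R^n)$, has one more derivative inside $\Omega$.

\begin{lemma}\label{reg}
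We have $G_{m-1}*\lambda\leq1$ on $\Omega\cap\supp\lambda$. Consequently $\lambda$ has no atoms in $\Omega$, and $G_m*(\lambda|_\Omega)\in H^{m+1}(\R^n)$. If $B(x,2b)\subseteq\Omega$, then $\|w\|_{H^{m+1}(B(x,b))}\leq C(n,b)$.
\end{lemma}

\begin{proof}
Let $g=G_{m-1}*\lambda$, so that $\Delta f=f-g$. At a point $x\in\Omega\cap\supp\lambda$ the function $f$ has a local minimum, with value $1$. If $g(x)>1$, then by lower semicontinuity $\Delta f$ is bounded above by a negative constant near $x$. This is impossible at a local minimum. So $g(x)\leq1$, and \eqref{kernels} excludes atoms.

If $\nu$ is the restriction of $\lambda$ to a Borel subset of $\Omega$, then
$$\|G_m*\nu\|_{H^{m+1}}^2=\|G_{(m-1)/2}*\nu\|_{L^2}^2=\int G_{m-1}*\nu\dd\nu\leq\nu(\R^n).$$
For the last assertion take $\nu=\lambda|_{B(x,2b)}$. By Lemma \ref{EL}, the mass of $\nu$ is bounded in terms of $n$ and $b$, and so is each derivative of $G_m*(\lambda-\nu)$ on $B(x,b)$.
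\end{proof}

Because $M$ is an integer, the inner product of $H^M$ has a local expression, which is the starting point of the calculations in \cite{BC}. We write it as
$$\langle u,\phi\rangle=\sum_{j=0}^M\binom Mj\int\nabla^ju\cdot\nabla^j\phi,$$
where $\nabla^j$ is the full tensor of derivatives of order $j$. By Lemma \ref{reg}, $\langle w,\phi\rangle$ makes sense whenever $\phi\in H^M$ has compact support in $\Omega$. Since $M>n/2$, such a $\phi$ is continuous and has an integrable Fourier transform.

\begin{proposition}\label{local}
Let $\phi\in H^M(\R^n)$ be nonnegative, have compact support in $\Omega$, and vanish on $\supp\lambda$. Then
$$\langle w,\phi\rangle+\int\phi\leq0.$$
\end{proposition}

\begin{proof}
The left-hand side is $\langle f,\phi\rangle$. Let $\nu=\lambda|_\Omega$. The function $h=G_m*(\lambda-\nu)$ is smooth in $\Omega$, and $\langle h,\phi\rangle=\int\phi\,A^Mh\leq0$ by \eqref{sign}. The remaining part is
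$$\langle G_m*\nu,\phi\rangle=\int a^{M-m}\,\widehat\nu\,\overline{\widehat\phi}\dd\xi,$$
and this integral converges absolutely by Lemma \ref{reg}.

If $n$ is odd, it equals $\int\phi\dd\nu=0$. If $n$ is even, we multiply \eqref{root} by $a$ and write $a/(a+t)=1-t/(a+t)$. By Fubini's theorem the integral equals
$$\frac1\pi\int_0^\infty t^{-1/2}\int(\phi-t\,Y_t*\phi)\dd\nu\dd t.$$
This is nonpositive, because $\phi=0$ on $\supp\nu$ and $Y_t*\phi\geq0$.
\end{proof}

Take $\phi=\eta w$, where $0\leq\eta\in C_c^\infty(\Omega)$. The Leibniz rule then gives
\begin{equation}\label{cacc}
\int\eta\Big(w+\sum_{j=0}^M|\nabla^jw|^2\Big)\leq C\sum_{0\leq i<j\leq M}\int|\nabla^{j-i}\eta|\,|\nabla^iw|\,|\nabla^jw|.
\end{equation}

\section{The maximising measure far from the boundary}\label{sec:bulk}

The left-hand side of \eqref{cacc} contains a term which is linear in $w$, while the right-hand side is quadratic. This forces $w$ to vanish once it is small. Let $\tau=1/(4M)$.

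\begin{lemma}\label{iter}
Let $E$ be nonnegative and nondecreasing on $[b,2b]$, and suppose that $E(r)\leq C_0\delta^{-M}E(r+\delta)^{1+\tau}$ whenever $b\leq r<r+\delta\leq2b$. There is $\epsilon_0=\epsilon_0(n,b,C_0)>0$ such that $E(2b)\leq\epsilon_0$ implies $E(b)=0$.
\end{lemma}

\begin{proof}
This is De Giorgi's iteration. The numbers $E_j=E(b+2^{-j}b)$ satisfy $E_{j+1}\leq C_12^{Mj}E_j^{1+\tau}$, where $C_1=C_0(2/b)^M$. If $C_1E_0^\tau\leq2^{-M/\tau}$, induction gives $E_j\leq2^{-Mj/\tau}E_0$.
\end{proof}

Fix $x\in\Omega$, and for $r<d(x)$ put
$$E(r)=\int_{B(x,r)}\Big(w+\sum_{j=0}^M|\nabla^jw|^2\Big).$$

\begin{lemma}\label{dead}
For each $b>0$ there is $\epsilon_0(n,b)>0$ such that if $2b<d(x)$ and $E(2b)\leq\epsilon_0$, then $w=0$ on $B(x,b)$.
\end{lemma}

\begin{proof}
Let $r+\delta<d(x)$ and $B=B(x,r+\delta)$. In \eqref{cacc} choose $\eta$ supported in $B$ and equal to $1$ on $B(x,r)$, with $|\nabla^j\eta|\leq C\delta^{-j}$. We obtain
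\begin{equation}\label{step}
E(r)\leq C\max(\delta^{-1},\delta^{-M})\,\|w\|_{H^M(B)}\|w\|_{H^{M-1}(B)}.
\end{equation}
Now suppose that $b\leq r<r+\delta\leq2b$, and let constants depend on $b$. As $w\geq0$ on $B$, the Sobolev embedding gives
$$\|w\|_{L^2(B)}^2\leq\|w\|_{L^\infty(B)}\|w\|_{L^1(B)}\leq CE(r+\delta)^{3/2}.$$
By the usual interpolation inequality \cite[Chapter 5]{AF},
\begin{equation}\label{interp}
\|w\|_{H^{M-1}(B)}\leq C\|w\|_{H^M(B)}^{1-1/M}\|w\|_{L^2(B)}^{1/M}\leq CE(r+\delta)^{1/2+\tau}.
\end{equation}
We insert this in \eqref{step} and apply Lemma \ref{iter}.
\end{proof}

\subsection{Proof of Theorem \ref{bulk}}
By \eqref{step} there is $\delta_0=\delta_0(n)$ such that $E(r)\leq\frac12E(r+\delta_0)$ whenever $r+\delta_0<d(x)$. By Lemma \ref{reg}, $E(r)\leq Cr^n$ for $1\leq r<d(x)-2$. Hence
$$E(2)\leq C2^{-j}(2+j\delta_0)^n\quad\mbox{if }d(x)>4+j\delta_0.$$
Taking $j$ large and using Lemma \ref{dead}, we find $L_0=L_0(n)$ such that $w=0$ on $\{d>L_0\}$.

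If $n$ is odd, then $\lambda=A^mf=1$ on this set. If $n$ is even, then $G_M*\lambda=G_{1/2}*f$, and so
$$\lambda=1+A^M(G_{1/2}*w).$$
The function $w$ is bounded by $C$ and vanishes within distance $d(x)-L_0$ of $x$. So where $d(x)>L_0+1$ the last term is smooth, and is at most $Ce^{-d(x)/2}$ in absolute value. It remains to choose $L$ sufficiently large. \qed

\section{Radial potentials and the solid core}\label{sec:core}

From now on $X=B_R$. We identify radial functions with functions of $r=|x|$, and write $\Sigma=\{|x|:x\in\supp\lambda\}$. Put
$$u_j=A^jw=G_{m-j}*\lambda-1,\qquad0\leq j\leq k.$$
These functions are locally integrable, are smooth off $\Sigma$, and for $j<k$ satisfy
\begin{equation}\label{ode}
(r^{n-1}u_j')'=r^{n-1}(u_j-u_{j+1})
\end{equation}
as distributions on $(0,\infty)$. Hence $u_j\in W^{2(k-j),1}_{\rm loc}(0,\infty)$. For $j<k$ we always use the $C^1$ representative of $u_j$. In particular $w\in C^{2k-1}(0,\infty)$.

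\begin{lemma}\label{outer}
The number $R$ is an isolated point of $\Sigma$, and $0$ is not an isolated point of $\Sigma$. At each point of $\Sigma\cap(0,R)$ we have $w=w'=0$.
\end{lemma}

\begin{proof}
By symmetry and Lemma \ref{reg}, $\lambda$ has no atoms. This gives the assertion about $0$, and shows that $f\in C^1(\R^n)$. If $|x|\geq\max\Sigma$, then
$$x\cdot\nabla f(x)=-\int G_m(x-y)\frac{x\cdot(x-y)}{|x-y|}\dd\lambda(y)<0.$$
Since $w(\max\Sigma)=0$ and $w\geq0$ on $[0,R]$, it follows that $\max\Sigma=R$. It also follows that $w>0$ just to the left of $R$. Finally, the points of $\Sigma\cap(0,R)$ are interior minima of $w$.
\end{proof}

\begin{proposition}\label{core}
Suppose that $0<r<R$ and that $w^{(j)}(r)=0$ for $0\leq j\leq k$. Then $w=0$ on $B_r$ and $[0,r]\subseteq\Sigma$. The hypothesis holds at every positive accumulation point of $\Sigma$.
\end{proposition}

\begin{proof}
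The function $w$ belongs to $H^M$ near $B_r$, and its derivatives of order less than $M$ vanish on $S_r$. So $\phi=w\chi_{B_r}$ belongs to $H^M(\R^n)$. Proposition \ref{local} gives $\langle\phi,\phi\rangle+\int\phi\leq0$, whence $\phi=0$. Then $[0,r]\subseteq\Sigma$ by \eqref{open}.

An accumulation point of $\Sigma$ is less than $R$, by Lemma \ref{outer}. If it is positive, Rolle's theorem shows that the derivatives of $w$ up to order $2k-1\geq k$ vanish there.
\end{proof}

When $n=2$ or $3$ we have $k=1$, and the proposition applies at every point of $\Sigma\cap(0,R)$. In these dimensions, therefore, $\Sigma$ is either $\{R\}$ or $[0,\rho]\cup\{R\}$ with $0<\rho<R$.

\section{Counting changes of sign}\label{sec:signs}

We shall compare two estimates for the oscillation of the functions $u_j$. Both depend on the following lemma, in which $A$ acts on radial functions.

\begin{lemma}\label{transfer}
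Let $u\in W^{2,1}_{\rm loc}(0,\infty)$.
\begin{enumerate}
\item[(a)] If $u$ has a positive local maximum at $t>0$, then for every $\delta>0$ we have $Au>0$ on a subset of $(t,t+\delta)$ of positive measure.
\item[(b)] If $0<s<t$, $u(s)=u'(s)=0$ and $u(t)>0$, then $Au<0$ on a subset of $(s,t)$ of positive measure. We may take $s=0$ if $u$ is smooth near the origin of $\R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, then $(r^{n-1}u')'\geq r^{n-1}u>0$ almost everywhere just to the right of $t$. As $u'(t)=0$, the function $u$ is strictly increasing there, which is absurd.

For (b), let $h(r)=\int e^{r\theta_1}\dd\sigma(\theta)$, so that $h>0$ and $Ah=0$. The function $r^{n-1}(u'h-uh')$ vanishes at $s$ and has derivative $-r^{n-1}hAu$. If $Au\geq0$ almost everywhere on $(s,t)$, then $u/h$ is nonincreasing there, and so $u(t)\leq0$.
\end{proof}

\subsection{An upper bound}
In this subsection only, $\lambda$ may be any nonzero finite positive radial measure of compact support, and $u_j=G_{m-j}*\lambda-\gamma$ for some constant $\gamma>0$. Equation \eqref{ode} and its consequences still hold. Fix $\rho\geq0$, assume that $\Sigma\cap(\rho,\infty)$ consists of $p<\infty$ points, and assume one of the following:
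\begin{enumerate}
\item[(H1)] $\rho>0$ and $u_0=0$ on $B_\rho$;
\item[(H2)] $\rho=0$ and $0\notin\Sigma$.
\end{enumerate}
We say that $u$ {\em has $q$ humps} if there are points $\rho<t_1<\dots<t_{2q}$ outside $\Sigma$ at which $u$ has the strict signs $+,-,\dots,+,-$.

\begin{lemma}\label{humps}
None of $u_0,\dots,u_k$ has $p+1$ humps.
\end{lemma}

\begin{proof}
We first show that if $j<k$ and $u_j$ has $q$ humps, then so does $u_{j+1}$. For $i<2q$ let $J_i$ be the component of $\{r>\rho:u_j(r)\neq0\}$ containing $t_i$. These are disjoint bounded intervals, and $u_j$ vanishes at their positive endpoints. So the maximum of $|u_j|$ on $\overline{J_i}$ is attained in $J_i$, or else, under (H2), at the origin.

In the first case Lemma \ref{transfer}(a), applied to $\pm u_j$, gives a point of $J_i\setminus\Sigma$ where $u_{j+1}$ has the sign of $u_j$. In the second case $u_j$ is smooth at the origin and has a positive maximum there, so $u_{j+1}(0)\geq u_j(0)>0$, and the same conclusion holds. The final negative value exists because $u_{j+1}\to-\gamma$ at infinity.

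It is therefore enough to consider $u_k$. Under (H1) we claim that
\begin{equation}\label{edge}
\limsup_{r\downarrow\rho}u_k(r)\leq0.
\end{equation}
Indeed, $G_\alpha*\lambda=\gamma$ almost everywhere on $B_\rho$, so $G_\alpha*\lambda\leq\gamma$ on $S_\rho$ by lower semicontinuity. Let $x\in S_\rho$ and $t>1$. For $y\in B_\rho$ we have $|tx-y|\geq|x-y|$, so the potential of $\lambda|_{B_\rho}$ is no greater at $tx$ than at $x$. The rest of $\lambda$ lies at a positive distance from $S_\rho$, so its potential is continuous at $x$. This proves \eqref{edge}.

Suppose that $u_k$ has $p+1$ humps. Of the $p+1$ intervals
$$(\rho,t_2),\ (t_2,t_4),\ \dots,\ (t_{2p},t_{2p+2}),$$
at least one misses $\Sigma$. It corresponds to an annulus, or, in the case of the first interval under (H2), to a ball once the origin is added. By \eqref{sign}, $\Delta u_k\geq G_\alpha*\lambda>0$ in this region. The upper limits of $u_k$ at its boundary are nonpositive, and yet $u_k$ is positive at a point inside. This contradicts the maximum principle.
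\end{proof}

\subsection{A lower bound}
We return to the maximising measure, with $\gamma=1$. The assumption $n\geq4$ enters here, as the condition $k\geq2$.

\begin{proposition}\label{nofinite}
Let $n\geq4$.
\begin{enumerate}
\item[(i)] If $0<\rho<R$ and $w=0$ on $B_\rho$, then $\Sigma\cap(\rho,R]$ is infinite.
\item[(ii)] If $\Sigma$ is finite and $w(0)=0$, then $\Delta w(0)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If (i) fails we are in case (H1). In (ii), $0\notin\Sigma$ by Lemma \ref{outer}, and $\Delta w(0)\geq0$ because the origin is a minimum. So if (ii) fails we are in case (H2), with $w(0)=\Delta w(0)=0$. As $k\geq2$, the function $u_1$ is $C^1$, and in both cases
$$w(\rho)=w'(\rho)=0,\qquad u_1(\rho)=u_1'(\rho)=0.$$

The $p$ points of $\Sigma\cap(\rho,R]$ divide $(\rho,R)$ into $p$ open intervals. On each of them $w$ is nonnegative, and by \eqref{open} it is not identically zero. It vanishes at both ends, and $w'$ vanishes at the left end. We apply both parts of Lemma \ref{transfer} at a maximum point of $w$ in the interval. They show that $u_1$ takes a negative value, and later a positive value, within that interval.

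Since $u_1\to-1$ at infinity, we have found $2p+1$ successive points of $(\rho,\infty)$ at which $u_1$ has the signs $-,+,\dots,-,+,-$. The first $2p$ of them lie in distinct bounded components of $\{r>\rho:u_1(r)\neq0\}$. On these components $|u_1|$ has interior maxima $s_1<\dots<s_{2p}$.

By Lemma \ref{transfer}(a), $u_2$ takes the signs $-,+,\dots,-,+$ just to the right of $s_1,\dots,s_{2p}$. By Lemma \ref{transfer}(b), applied to $-u_1$, it takes a positive value in $(\rho,s_1)$. It is negative near infinity. All these points can be chosen outside $\Sigma$. Thus $u_2$ has $p+1$ humps, contrary to Lemma \ref{humps}.
\end{proof}

\subsection{Proof of Theorem \ref{types}}
If $\Sigma$ is finite, we have type (I) by Lemma \ref{outer}. Otherwise let $\rho<R$ be the largest accumulation point of $\Sigma$. If $\rho=0$ we have type (II). If $\rho>0$, Proposition \ref{core} shows that $w=0$ on $B_\rho$ and $[0,\rho]\subseteq\Sigma$. By Proposition \ref{nofinite}(i) the set $\Sigma\cap(\rho,R]$ is infinite, and its only accumulation point is $\rho$. This is type (III). \qed

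\section{Dependence on the radius}\label{sec:radius}

In this section we prove Theorem \ref{radius}. Part (iii) follows at once from Theorems \ref{bulk} and \ref{types}.

\subsection{A single sphere}
This argument applies for all $n\geq2$. Let $\nu$ be the uniform measure on $S_R$, normalised so that $g=G_m*\nu$ equals $1$ on $S_R$. Then $g(0)=1/\psi(R)$. By Lemma \ref{EL}, we have $\lambda=\nu$ if and only if $g\geq1$ on $B_R$. This requires $\psi(R)\leq1$, that is, $R\leq R_n$.

Conversely, suppose that $g(0)\geq1$ but $g(t)<\gamma<1$ for some $t\in(0,R)$. Then $g-\gamma$ is positive near $0$, negative at $t$, positive near $R$ and negative near infinity. It has two humps, which contradicts Lemma \ref{humps} with $p=1$. The value of $|B_R|_+$ is now read off from \eqref{def}, and part (i) is proved.

\subsection{The critical radius}
Let $R^{(i)}\to R>0$, and write $\lambda_i$, $w_i$ and $\Sigma_i$ for the corresponding objects. The masses of the $\lambda_i$ are bounded. Along any weakly convergent subsequence the potentials converge locally uniformly, so the limit satisfies the conditions of Lemma \ref{EL} for $B_R$. Hence $\lambda_i\to\lambda$ weakly and $w_i\to w$ locally uniformly. Since $m+1>M$, Lemma \ref{reg} and Rellich's theorem also give $w_i\to w$ in $H^M_{\rm loc}(\Omega)$.

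We need one calculation.

\begin{lemma}\label{J}
If $n\geq4$, the function
$$J(t)=-t+\int\left(|\theta-te_1|-\frac{1-t\theta_1}{2|\theta-te_1|}\right)\dd\sigma(\theta)$$
has a positive minimum on $[0,1]$.
\end{lemma}

\begin{proof}
The integrand is bounded, so $J$ is continuous, and $J(0)=\frac12$. With $D=|\theta-te_1|=(1+t^2-2t\theta_1)^{1/2}$ we have
$$J(t)=-t+\frac34\int D\dd\sigma-\frac{1-t^2}4\int D^{-1}\dd\sigma,$$
the last term being absent when $t=1$. Let $t>0$, and expand in powers of $\theta_1$. The nonconstant terms of $D$ have negative coefficients, and those of $D^{-1}$ have positive coefficients. The odd moments of $\theta_1$ vanish, and for $j\geq1$ the moments
$$\int\theta_1^{2j}\dd\sigma=\frac{1\cdot3\cdots(2j-1)}{n(n+2)\cdots(n+2j-2)}$$
decrease strictly with $n$. So $J(t)$ increases strictly with $n$. When $n=3$ we have $\int D\dd\sigma=1+t^2/3$ and $\int D^{-1}\dd\sigma=1$, so that $J(t)=\frac12(1-t)^2\geq0$.
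\end{proof}

\begin{proposition}\label{openness}
Let $n\geq4$. The radii $R$ of type {\rm(I)} form an open set, and so do those of type {\rm(III)}.
\end{proposition}

\begin{proof}
If $R$ has type (III), then $w=0$ on $B_\rho$. Lemma \ref{dead} gives $w_i=0$ on $B_{\rho/4}$ for large $i$. So $R^{(i)}$ has type (III), by \eqref{open} and Theorem \ref{types}.

Now suppose that $R$ has type (I) but that no $R^{(i)}$ does. Then $0\in\Sigma_i$, so $w_i(0)=0$ and hence $w(0)=0$. By Proposition \ref{nofinite}(ii), $w(r)=\beta r^2+O(r^4)$ with $\beta>0$. Choose $b<R/2$ such that $w>0$ on $(0,2b]$. The numbers $\epsilon=\epsilon_i=\max(\Sigma_i\cap[0,2b])$ are positive and tend to zero.

Let $\nu_i=\lambda_i|_{B_\epsilon}$, and denote its mass by $c_n\kappa_i$. Then $\kappa_i\to0$, since $\lambda(B_{2b})=0$. Write $w_i=g_i+h_i$ with $g_i=G_m*\nu_i$. The measures $\lambda_i-\nu_i$ have no mass in $B_{2b}$, so $h_i\to w$ in $C^4(B_b)$. In particular $h_i'(\epsilon)\geq\beta\epsilon$ for large $i$. Since $w_i'(\epsilon)=0$ and $|g_i'|\leq\kappa_i$, we obtain $\kappa_i\geq\beta\epsilon$.

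Consider the functional
$$\Lambda u=u(0)-u(\epsilon)+\tfrac12\epsilon u'(\epsilon).$$
We have $\Lambda w_i=0$. As $\Lambda$ annihilates $1$ and $r^2$, we also have $\Lambda h_i=O(\epsilon^4)$. On the other hand, expanding the exponential and its derivative at zero gives
$$\Lambda g_i=\frac1{c_n}\int\big(\epsilon J(|y|/\epsilon)+O(\epsilon^2)\big)\dd\nu_i(y)\geq\tfrac12\beta\epsilon^2\min J$$
for large $i$. These three statements are incompatible.
\end{proof}

Let $R_n^*$ be the infimum of the radii which do not have type (I). It is finite by part (iii). By Proposition \ref{openness} it does not have type (I), and so it exceeds $R_n$. It does not have type (III) either, being a limit of radii of type (I). So it has type (II). As $R\uparrow R_n^*$, weak convergence forces $\Sigma$ eventually to meet any given neighbourhood of any of the limiting radii $r_j$. Thus the number of spheres tends to infinity, and the proof of Theorem \ref{radius} is complete.

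\section{The rate of accumulation}\label{sec:rate}

We now prove Theorem \ref{rate}. Here $n\geq5$ is odd, so that $M=m$ and $2m=n+1$. Constants may depend on $R$. Put $x_j=r_j-\rho$ and $y(x)=w(\rho+x)$.

\subsection{The first inequality}
On $\{r\geq\rho\}$, write $\lambda$ as the integral of surface measure on $S_{\rho+x}$ against a positive measure ${\rm d}\ell(x)$. Thus $\ell$ is carried by $\{0,x_0,x_1,\dots\}$. We have $y=0$ for $x<0$, and
$$A^my=\ell-\chi_{(0,\infty)}.$$
Near $x=0$, the operator $(-1)^mA^m$ is an ordinary differential operator of order $n+1$, with smooth coefficients and leading coefficient $1$. By variation of constants and Taylor's theorem there is a smooth kernel $K$ such that
\begin{equation}\label{voc}
(-1)^my(x)=\int_{[0,x)}K(x,t)\,({\rm d}\ell(t)-{\rm d}t)
\end{equation}
and
$$\partial_x^iK(x,t)=\frac{(x-t)^{n-i}}{(n-i)!}\big(1+O(x-t)\big),\qquad0\leq i\leq n.$$
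Because $\ell$ is positive, the conditions $y(x_j)=y'(x_j)=0$ become
\begin{equation}\label{moments}
\int_{[0,x_j)}(x_j-t)^{n-i}\dd\ell(t)=\frac{x_j^{n+1-i}}{n+1-i}\big(1+O(x_j)\big),\qquad i=0,1.
\end{equation}
In these integrals $x_j-t\geq x_j-x_{j+1}$. Dividing one by the other, we get
$$x_j-x_{j+1}\leq\frac n{n+1}\,x_j\big(1+O(x_j)\big),$$
which is the first inequality of the theorem.

\subsection{Rescaling, and the second inequality}
By what we have just proved, for each small $x>0$ there is $j$ with $2x\leq x_j\leq Cx$. Then \eqref{moments} gives $\ell([0,x])\leq Cx$, and \eqref{voc} gives
\begin{equation}\label{growth}
|y^{(i)}(x)|\leq Cx^{n+1-i},\qquad0\leq i\leq n,
\end{equation}
almost everywhere if $i=n$.

Put $y_\epsilon(x)=\epsilon^{-n-1}y(\epsilon x)$. Every sequence $\epsilon\to0$ has a subsequence along which $y_\epsilon\to W$ in $C^{n-1}_{\rm loc}[0,\infty)$, and the measures $\epsilon^{-1}\ell(\epsilon\,\cdot)$ converge vaguely to some $\ell_0$. The limit $W$ satisfies \eqref{growth}. The lower order terms of the equation disappear in the limit, so that on $(0,\infty)$
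\begin{equation}\label{limit}
(-1)^mW^{(2m)}=\ell_0-1,\qquad W\geq0,\qquad W=0\mbox{ on }\supp\ell_0.
\end{equation}

\begin{lemma}\label{nondeg}
For every such limit and every $z>0$ we have $\int_0^z(|W^{(m)}|^2+W)>0$.
\end{lemma}

\begin{proof}
Let $E_\epsilon(x)=\int_0^x(|y_\epsilon^{(m)}|^2+y_\epsilon)$, and let $1\leq x<x+\delta\leq2$. Apply \eqref{cacc} with $\eta$ equal to $1$ on $B_{\rho+\epsilon x}$ and supported in $B_{\rho+\epsilon(x+\delta)}$. Near $S_\rho$ we have
$$|y^{(j)}|\leq|\nabla^jw|\leq C\sum_{i\leq j}|y^{(i)}|.$$
So the left-hand side of \eqref{cacc} is at least $C^{-1}\epsilon^{2m+1}E_\epsilon(x)$. After rescaling, the $(i,j)$ term on the right carries the factor $\epsilon^{4m-2j+1}\leq\epsilon^{2m+1}$. Therefore
$$E_\epsilon(x)\leq C\delta^{-m}\|y_\epsilon\|_{H^m(0,x+\delta)}\|y_\epsilon\|_{H^{m-1}(0,x+\delta)}.$$
The derivatives of $y_\epsilon$ of order less than $m$ vanish at $0$, so $\|y_\epsilon\|^2_{H^m(0,x+\delta)}\leq CE_\epsilon(x+\delta)$. Interpolating as in \eqref{interp}, we get $E_\epsilon(x)\leq C\delta^{-m}E_\epsilon(x+\delta)^{1+\tau}$, uniformly for small $\epsilon$.

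By \eqref{open}, $E_\epsilon(1)>0$. Lemma \ref{iter} therefore gives $E_\epsilon(2)\geq\epsilon_0$ for all small $\epsilon$. Hence
$$E_\epsilon(z)=(z/2)^{n+2}E_{\epsilon z/2}(2)\geq(z/2)^{n+2}\epsilon_0,$$
and this passes to the limit because $m\leq n-1$.
\end{proof}

Suppose that $x_{j+m}/x_j\to1$ along a subsequence, and form a limit $W$ with $\epsilon=x_j$. By Rolle's theorem, $W^{(i)}(1)=0$ for $i<m$. So the restriction of $W$ to $(0,1)$ belongs to $H_0^m(0,1)$. Testing \eqref{limit} against it gives $\int_0^1(|W^{(m)}|^2+W)=0$. This contradicts Lemma \ref{nondeg}, and proves the second inequality.

\subsection{Case $n=5$.}
Take any sequence of indices $j\to\infty$, and let $\epsilon=x_j$. After passing to a subsequence, we have a limit $W\in C^4$ and limits
$$z_i=\lim x_{j+i}/x_j\in(0,\infty),\qquad i\in\mathbb Z.$$
Here $z_0=1$, and $z_i\to0$ as $i\to+\infty$. It suffices to show that $z_1$ has the value stated in the theorem.

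If $z>0$ is a zero of $W$, then $W'(z)=0$ and $W''(z)\geq0$. Multiplying \eqref{limit} by $W$ and integrating by parts gives
$$W''(z)W'''(z)=\int_0^z\big((W''')^2+W\big)>0.$$
So $W''(z)$ and $W'''(z)$ are both positive. In particular the $z_i$ are distinct, since the collision of two double zeros of $y_\epsilon$ would force $W''$ to vanish. On each interval $(z_{i+1},z_i)$ we have $W^{(6)}=1$, and therefore
$$H=W'W^{(5)}-W''W^{(4)}+\tfrac12(W''')^2-W$$
is constant there. It is continuous across each $z_i$, because $W'(z_i)=0$, and it tends to zero at the origin by \eqref{growth}. Hence $H\equiv0$.

Fix one interval, of length $h=h_i=z_i-z_{i+1}$. For some $P,Q>0$ and all $t\in[0,1]$ we have
$$W(z_{i+1}+ht)=\frac{h^6}{720}\,t^2(1-t)^2\big\{P(1-t)+Qt-t(1-t)\big\}.$$
Apart from the factor $h^6/720$, the expansions at the two ends begin
$$Pt^2+(Q-3P-1)t^3+(3+3P-2Q)t^4$$
and
$$Q(t-1)^2+(3Q-P+1)(t-1)^3.$$
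Write $Q=1+sP$, so that $s=s_i>3$ because $W'''(z_{i+1})>0$. The equation $H=0$ at the left end reads $3(Q-3P-1)^2=8P(3+3P-2Q)$. With $N=3s^2-2s+3$, it gives
\begin{equation}\label{PQ}
\begin{aligned}
P&=\frac8N,&\qquad Q-3P-1&=\frac{8(s-3)}N,\\
Q&=\frac{3(s+1)^2}N,&\qquad 3Q-P+1&=\frac{4(3s+1)(s+1)}N.
\end{aligned}
\end{equation}

The quantity $(W''')^4/(W'')^3$ does not involve $h$. Up to a common numerical factor, its values at the left and right ends are
$$F_-(s)=\frac{8(s-3)^4}{N},\qquad F_+(s)=\frac{256(3s+1)^4}{27(s+1)^2N}.$$
Continuity at $z_{i+1}$ says that $F_-(s_i)=F_+(s_{i+1})$. We calculate
$$\frac{F_-'}{F_-}=\frac{6(s+1)^2}{(s-3)N},\qquad\frac{F_+'}{F_+}=\frac{32}{(3s+1)(s+1)N}.$$
So on $(3,\infty)$ the function $F_-$ increases from $0$ to $\infty$, while $F_+$ increases between two finite positive limits. Thus $s_i=T(s_{i+1})$, where $T=F_-^{-1}\circ F_+$ is continuous and increasing and takes its values in a compact subinterval of $(3,\infty)$. It follows that $(s_i)$ is monotone, and converges to fixed points of $T$ as $i\to\pm\infty$.

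Let $s$ be a fixed point, and define $q>0$ by $q^4=Q/P=3(s+1)^2/8$. Then $q>1$. By \eqref{PQ}, the equation $F_-(s)=F_+(s)$ becomes
$$q^3=\frac{(3s+1)(s+1)}{2(s-3)}.$$
Substituting $s+1=\sqrt{8/3}\,q^2$ reduces this to $q^3+1=\sqrt6\,q(q+1)$, that is,
$$\boxed{\;q+q^{-1}=1+\sqrt6.\;}$$
So the fixed point is unique, and $(s_i)$ is constant. Continuity of $W''$ now gives $h_i=qh_{i+1}$ for all $i$. Summing these lengths gives $z_1=1/q$, which completes the proof of Theorem \ref{rate}. \qed

\section{Concluding remarks}\label{sec:final}

1. Theorem \ref{types} covers every radius, but we have not determined which type occurs for each $R$ between $R_n^*$ and $L$. We expect that it is always type (III). By Proposition \ref{openness}, it would be enough to show that only one radius has type (II).

2. We have not proved that the ratios in Theorem \ref{rate} converge for odd $n\geq7$. In even dimensions we have no estimate for the rate of accumulation, since formula \eqref{voc} needs an equation rather than an inequality.

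3. Theorem \ref{bulk} confines the irregular part of $\mu_X$ to a layer of bounded thickness along $\partial X$. It would be interesting to know whether, for a large smooth convex body in dimension at least four, this layer always contains infinitely many sheets of the support. Proposition \ref{local} is available in that setting, but the counting in Section \ref{sec:signs} is not.

\end{document}
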